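\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[letterpaper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innerquoted}{Theorem}
\newenvironment{quotedthm}[1]
{\renewcommand\theinnerquoted{#1}\innerquoted}{\endinnerquoted}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
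\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sD}{\mathscr D}
\newcommand{\sM}{\mathscr M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\h}{\mathrm h}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\Ext}{\mathcal{E}xt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}
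\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Localization by $p$-fields and Dualizing Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Sreedhar proved that the virtual structure sheaf of the space of quasimaps to a smooth zero locus $Z(s)$ agrees in $K$-theory, up to a sign and a determinant, with the cosection localized virtual structure sheaf of the space of quasimaps with $p$-fields.

We lift their formula to an isomorphism of complexes and remove every hypothesis on $s$: the Koszul complex of the $p$-fields is the relative dualizing complex of the derived space of quasimaps to $Z(s)$. We also extend the $K$-theoretic formula to Morse--Bott potentials, where the determinant becomes a Pfaffian, and show by an example that this extension does not lift to sheaves.
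\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{CL}, Chang and Li recovered the Gromov--Witten invariants of the quintic threefold from stable maps to $\mathbb P^4$ with $p$-fields. The underlying equality of virtual cycles is now known for maps and quasimaps to smooth zero loci (\cite{KO,CML,CJW,Pic}). Oh--Thomas \cite{OT} and Kiem--Park \cite{KP} proved it for a quasi-smooth derived space cut out of another by a section of a two-term complex.

The $K$-theoretic form is due to Oh and Sreedhar. Let $Q_\cY$ be a space of $\varepsilon$-stable quasimaps to a GIT quotient, with universal curve $\pi$ and universal map $\ev$. Let $s$ be a transverse section of a vector bundle $\cV$ on the target, let $i:Q_\cZ\to Q_\cY$ be the space of quasimaps to its zero locus, and let $LGQ$ be the space of quasimaps with $p$-fields. Put $E=R\pi_*\ev^*\cV$ and $r=\rk E$. Then \cite[Theorem 4.6]{OS} reads
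\begin{equation}\label{eq:OS}
[\cO^\vir_{LGQ,dw}]=(-1)^r\det E|_{Q_\cZ}\ot[\cO^\vir_{Q_\cZ}]\quad\text{in }G_0(Q_\cZ).
\end{equation}

In this paper we derive \eqref{eq:OS} from an isomorphism of complexes which holds for every section $s$. The zero locus may be singular, non-reduced or of excess dimension. We give the moduli spaces their derived structures. Locally the left side of \eqref{eq:OS} is computed by a Koszul $2$-periodic complex. After grading by the weight of the $p$-fields, these local complexes are the foldings of a single complex $\K$ on $Q_\cY$ (Definition~\ref{def:K}). The general setting for our main theorem is described in Section~\ref{sec:setup}.

\begin{quotedthm}{\ref{thm:main}}
Let $s$ be an arbitrary section. Put $\omega_{Q_\cZ/Q_\cY}=i^!\cO_{Q_\cY}$ and $\cT=H^2(T_{Q_\cZ})$.
\begin{enumerate}
\item There is a canonical isomorphism $\K\cong i_*\omega_{Q_\cZ/Q_\cY}$.
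\item The degeneracy locus of the cosection $dw$ is the cone $D=\Spec\Sym\cT$. The cohomology of $\omega_{Q_\cZ/Q_\cY}$ is a finitely generated $\Sym\cT$-module, and
\[
[\cO^\vir_{LGQ,dw}]=[H^\even(\omega_{Q_\cZ/Q_\cY})]-[H^\odd(\omega_{Q_\cZ/Q_\cY})]\quad\text{in }G_0(D).
\]
\item The following are equivalent: $Q_\cZ$ is quasi-smooth; $\K$ has bounded cohomology; $\omega_{Q_\cZ/Q_\cY}\cong\det E|_{Q_\cZ}[-r]$. In this case $H^{j+r}(\K)\cong\det E\ot H^j(\cO_{Q_\cZ})$ for every $j$, and \eqref{eq:OS} holds.
\end{enumerate}
\end{quotedthm}

The reason for (i) is easy to describe. The algebra of functions on $Q_\cZ$ is $\Sym(E^\vee[1])$, with contraction by $s$ added to the differential. Its dual is $\Sym(E[-1])$, with multiplication by $s$ added to the differential. Up to an even regrading this is the algebra of functions on $LGQ$, twisted by the cosection. So the sign and the determinant in \eqref{eq:OS} are those of Grothendieck duality. When $\cT\ne0$ the cone $D$ is not proper, so (ii) does not by itself produce numerical invariants.

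Our second result drops the assumption that the potential has the form $\langle p,s\rangle$. Now $LGQ$ is a space of sections of a smooth family of targets with a potential $w$ valued in $\omega_\pi$.

\begin{quotedthm}{\ref{thm:MB}}
Let $w$ be Morse--Bott along $\cZ$, with normal bundle $N$, and assume that $Q_\cZ$ is quasi-smooth. Then $(Q_\cZ)_\cl$ is open and closed in the degeneracy locus of $dw$, and
\[
[\cO^\vir_{LGQ,dw}]\big|_{Q_\cZ}=(-1)^{h^0(\ev^*N)}\Pf(R\pi_*\ev^*N)\ot[\cO^\vir_{Q_\cZ}]\quad\text{in }G_0(Q_\cZ).
\]
\end{quotedthm}

Here $\Pf$ is the Pfaffian line bundle, and the coefficients are integral. For $w=\langle p,s\rangle$ we have $N=\cV\oplus(\cV^\vee\ot\omega_\pi)$, and the sign in \eqref{eq:OS} becomes an instance of Mumford's parity invariant \cite{Mum}. One might hope that Theorem~\ref{thm:MB} also comes from an isomorphism of sheaves. Example~\ref{ex:counter} shows that it does not.

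\subsection{Structure of the paper and relations to other work}

In Section~\ref{sec:loc} we attach two sheaves $H_\pm$ to a complex on a derived stack with a $(-1)$-shifted function. This is an intrinsic form of the localization map of Chiodo \cite{Chi} and Oh--Sreedhar \cite{OS}, in the spirit of Preygel's treatment of matrix factorizations \cite{Pre}. Other lifts of localized classes to sheaves appear in \cite{CFGKS,Kuh,KR}.

In Section~\ref{sec:kos} we show that $[H_+]-[H_-]$ is the class of Kiem--Li \cite{KL}. For the zero function this goes back to \cite{CK}; for a single global chart compare \cite{OS,KR}. We then identify the Koszul complex of the $p$-fields with a dualizing complex. The kernel used for this is the one from linear Koszul duality (\cite{MR,Isi,Shi}), and the operators of degree two which appear are analogous to those of Gulliksen \cite{Gul}.

Section~\ref{sec:comp} contains the main theorem. Besides \cite{OS} and \cite{OT}, the closest earlier result is that of Kiem--Park. It follows from \cite[Theorems A and B]{KP} that the localized class in the Chow group is the virtual Lagrangian cycle of $T^*[-2]Q_\cZ$. Theorem~\ref{thm:main}(ii) gives explicit sheaves on the truncation of that space which represent the $K$-theoretic class. A categorical form of the genus zero quantum Lefschetz formula, which involves no $p$-fields, is due to Kern \cite{Ker}.

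Section~\ref{sec:MB} treats Morse--Bott potentials. The idea of deforming the target to a normal bundle is taken from \cite{CL}. For $w=x^2$ the sign is the known value of the $2$-spin Witten class (see \cite[\S6]{Chi}), and for Pfaffian line bundles see \cite{LS}. Choa and Oh \cite{CO} prove a related compatibility of $K$-theoretic Lagrangian classes with Kn\"orrer periodicity, with $2$ inverted.

\section{Localization by Shifted Functions}\label{sec:loc}

\subsection{Assumptions and Notations}

The base field is $\C$. A \emph{stack} is a derived Artin stack $Y$ whose classical truncation $Y_\cl$ is quasi-separated and locally of finite type, and whose sheaves $H^j(\cO_Y)$ are coherent. Fibre products, zero loci $Z(-)$ and pullbacks of complexes are derived. Gradings are cohomological, \emph{amplitude} means Tor-amplitude, and \emph{locally} refers to the smooth topology. A morphism is \emph{quasi-smooth} if it is locally of finite presentation and its tangent complex has amplitude $\le1$. Such a morphism is locally of finite Tor-dimension. For $E$ perfect of amplitude $[0,1]$ we put $|E|=\Spec\Sym E^\vee$.

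We write $G_0(Y)$ for the Grothendieck group of coherent sheaves on $Y_\cl$, and use it only when $Y_\cl$ is a $1$-stack of finite type. By d\'evissage, a coherent sheaf supported on a closed substack $D$ has a class in $G_0(D)$. We write $\Coh^+(Y)$, respectively $\Coh^b(Y)$, for the complexes whose cohomology is coherent and bounded below, respectively coherent and bounded.

For a closed immersion $i:X\to M$, the right adjoint $i^!$ of $i_*$ satisfies $i_*i^!\cG=\RHom_M(\cO_X,\cG)$. We put $\omega_{X/M}=i^!\cO_M$. Locally $\cO_X$ is a semi-free $\cO_M$-module with finitely many generators in each degree. Hence, on $\Coh^+(M)$, the functor $i^!$ commutes with base change along morphisms which are locally of finite Tor-dimension.

\subsection{The Sheaves $H_\pm(\cG,\varphi)$}

Let $\A^1[-1]=0\times_{\A^1}0=\Spec\C[\epsilon]$, where $\deg\epsilon=-1$. A \emph{shifted function} on $Y$ is a morphism $\varphi:Y\to\A^1[-1]$, or equivalently $\cO_Y\to\cO_Y[-1]$. Its zero locus is $Z(\varphi)=Y\times_{\A^1[-1]}0$. The generator of $\mathrm{Ext}^2_{\C[\epsilon]}(\C,\C)$ pulls back to a map of $\cO_Y$-modules $u:\cO_{Z(\varphi)}\to\cO_{Z(\varphi)}[2]$.

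\begin{defn}
For $\cG\in\Coh^+(Y)$ we define quasi-coherent sheaves on $Y_\cl$ by
\[
H_+(\cG,\varphi)=\varinjlim_n\Ext_Y^{2n}(\cO_{Z(\varphi)},\cG),\qquad
H_-(\cG,\varphi)=\varinjlim_n\Ext_Y^{2n+1}(\cO_{Z(\varphi)},\cG),
\]
with transition maps induced by $u$. If they are coherent and supported on $D$, we put
\[
\h_D(\cG,\varphi)=[H_+(\cG,\varphi)]-[H_-(\cG,\varphi)]\in G_0(D).
\]
\end{defn}

Suppose that $Y=\Spec A$ for a commutative dg algebra $A$ in degrees $\le0$, or a quasi-coherent sheaf of such algebras on a classical stack. Suppose also that $\varphi$ is given by a cocycle in $A^{-1}$ and $\cG$ by a bounded below dg module. All of this can be arranged locally. Then $\cO_{Z(\varphi)}=A[y]$ with $\deg y=-2$ and $dy=-\varphi$, and $u=\partial/\partial y$. The map
\begin{equation}\label{eq:local}
\Hom_A(A[y],\cG)\longrightarrow(\cG[u],\,d+u\varphi),\qquad
\lambda\longmapsto\lambda(e^{uy})=\sum_n\lambda(y^n/n!)\,u^n,
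\end{equation}
is an isomorphism of complexes, where $u$ now denotes a variable of degree $2$. The sum is finite because $\cG$ is bounded below. Inverting $u$, we see that $H_\pm(\cG,\varphi)$ are the cohomology sheaves of the $2$-periodic complex $(\cG^\even\oplus\cG^\odd,\,d+\varphi)$.

\subsection{Some Functorialities}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item An exact triangle in $\Coh^+(Y)$ induces a periodic six-term exact sequence of the sheaves $H_\pm$. A shift by one exchanges $H_+$ and $H_-$.
\item If $\cG\in\Coh^b(Y)$, then $H_\pm(\cG,\varphi)$ are coherent.
\item $H_\pm$ commutes with pushforward along closed immersions and with tensoring by line bundles. It does not change when $\varphi$ is multiplied by a non-zero constant.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the colimit of the long exact sequences of $\Ext$ sheaves. By \eqref{eq:local} the cone of $u$ is locally $\cG$. So the $\Ext$ sheaves are coherent and, for bounded $\cG$, the colimits stabilize. This proves (ii). Part (iii) follows from adjunction and from the fact that scaling is an automorphism of $\A^1[-1]$ fixing $0$.
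\end{proof}

\begin{lem}\label{lem:homotopy}
Let $t:\wt Y\to\A^1$ be a morphism with $\cO_{\wt Y}\in\Coh^b(\wt Y)$, and let $\wt\varphi$ be a shifted function on $\wt Y$. Suppose that $H_\pm(\cO_{\wt Y},\wt\varphi)$ are supported on a closed substack isomorphic over $\A^1$ to $D\times\A^1$. Then the class $\h_D(\cO_{\wt Y_c},\wt\varphi|_{\wt Y_c})$ of the fibre over $c\in\C$ is independent of $c$.
\end{lem}

\begin{proof}
The Gysin map $c^!:G_0(D\times\A^1)\to G_0(D)$ sends the class of a sheaf supported on $D\times\A^1$ to $[\coker(t-c)]-[\ker(t-c)]$. Since $\cO_{\wt Y_c}$ is the cone of $t-c$ on $\cO_{\wt Y}$, Lemma~\ref{lem:basic} shows that the class in question is $c^!\,\h_{D\times\A^1}(\cO_{\wt Y},\wt\varphi)$. A coherent sheaf on $D\times\A^1$ extends to a coherent sheaf $\cF$ on $D\times\mathbb P^1$. Its image under $c^!$ is the pushforward to $D$ of $[\cF]-[\cF(-1)]$, which does not involve $c$.
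\end{proof}

\section{Koszul Complexes and Duality}\label{sec:kos}

Fix a smooth Artin $1$-stack $\fB$. A \emph{$\fB$-stack} is a stack of finite presentation over $\C$ with a morphism of Deligne--Mumford type to $\fB$.

\subsection{Cosection Localization}\label{sec:cosection}

Let $F$ be a quasi-smooth $\fB$-stack with a shifted function $\varphi$. The complex $T_{F/\fB}|_{F_\cl}$ is dual to a relative perfect obstruction theory on $F_\cl$. The differential of $\varphi$ is a cosection $\sigma:H^1(T_{F/\fB}|_{F_\cl})\to\cO_{F_\cl}$. Its image defines the \emph{degeneracy locus} $D=D(\varphi)\subset F_\cl$.

Locally on $\fB$ and \'etale locally on $F$ there is a \emph{chart}. This means that $F=Z(\beta)$ for a section $\beta$ of a vector bundle $B$ on an affine scheme $U$ smooth over $\fB$, so that $\cO_F=(\Lambda^\bullet B^\vee,\iota_\beta)$. Then $\varphi$ is given by a section $\alpha$ of $B^\vee$ with $\langle\alpha,\beta\rangle=0$, and $\alpha$ induces $\sigma$. The sheaves $H_\pm(\cO_F,\varphi)$ are the cohomology of the Koszul $2$-periodic complex
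\[
\{\alpha,\beta\}=(\Lambda^\bullet B^\vee,\ \alpha\wedge{}+\iota_\beta).
\]
The components of $\alpha$ and $\beta$ act null-homotopically on it. Hence $H_\pm(\cO_F,\varphi)$ are coherent $\cO_D$-modules.

Let $\fc\subset\fn=h^1/h^0(T_{F/\fB}|_{F_\cl})$ be the relative intrinsic normal cone \cite{BF}. The function $\sigma:\fn\to\A^1$ vanishes on the zero section, and also on $\fc$ because $\langle\alpha,\beta\rangle=0$. So it induces a shifted function
\[
\varphi_0:F_0:=\fc\times_\fn F_\cl\longrightarrow0\times_{\A^1}0 .
\]
Suppose that $T_{F/\fB}|_{F_\cl}$ has a global resolution $[B^0\to B^1]$, and let $C\subset|B^1|$ be the cone over $\fc$. Then $F_0$ is the zero locus on $C$ of the tautological section $\tau$, and $H_\pm(\cO_{F_0},\varphi_0)$ is the cohomology of $\{\sigma,\tau\}$. By \cite[Theorem 3.5 and Corollary 3.6]{OS}, for $F$ Deligne--Mumford the Euler characteristic of this complex is the localized virtual structure sheaf of \cite{KL}:
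\begin{equation}\label{eq:KL}
[\cO^\vir_{F,\sigma}]=\h_D(\cO_{F_0},\varphi_0)\in G_0(D).
\end{equation}
In the remaining cases we take \eqref{eq:KL} as the definition. For $\varphi=0$ it gives the virtual structure sheaf $[\cO_F^\vir]$ of \cite{Lee}.

\begin{prop}\label{prop:KL}
We have $[\cO^\vir_{F,\sigma}]=\h_D(\cO_F,\varphi)$. In particular $[\cO_F^\vir]=\sum_j(-1)^j[H^j(\cO_F)]$.
\end{prop}

\begin{proof}
We use the deformation to the normal bundle $\sD_{F/\fB}\to\fB\times\A^1$ of \cite{Kha,HKR}. It is an Artin stack whose points over $S\to\fB\times\A^1$ are the $\fB$-morphisms $S\times_{\A^1}0\to F$. It is functorial in $F\to\fB$ and receives a map from $F\times\A^1$. Over $t\neq0$ this map is $F\to\fB$, and over $t=0$ it is the zero section of the vector bundle stack of $T_{F/\fB}[1]$. In a chart, with $v$ the tautological section of $B$,
\[
\sD_{F/U}=Z(tv-\beta)\subset|B|\times\A^1,\qquad F\times\A^1=Z(v)\subset\sD_{F/U}.
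\]

Let $\sM_{F/\fB}$ be the classical deformation to the normal cone of $F_\cl\to\fB$ (\cite{Kre}). It is flat over $\A^1$ and its central fibre $\fc$ maps to $F$. This gives a morphism $\sM_{F/\fB}\to\sD_{F/\fB}$, which restricts to $\fc\subset\fn$ over $t=0$. Put
\[
\wt F=\sM_{F/\fB}\times_{\sD_{F/\fB}}(F\times\A^1).
\]
By functoriality $\varphi$ induces a function
\[
W:\sD_{F/\fB}\longrightarrow\sD_{\A^1[-1]/\Spec\C}=Z(tv)\xrightarrow{\ v\ }\A^1,
\]
together with a null-homotopy of $W$ on $F\times\A^1$. On $\sM_{F/\fB}$ we have $tW=0$, hence $W=0$ by flatness. This second null-homotopy is unique, since $\sM_{F/\fB}$ is classical. The two null-homotopies define a shifted function $\wt\varphi$ on $\wt F$.

The fibre of $(\wt F,\wt\varphi)$ over $t=1$ is $(F,\varphi)$. Over $t=0$, the zero section pulls back to $F_\cl\to\fn$ and $W|_\fn=\sigma$. Null-homotopies on $\fc$ and on $F_\cl$ are unique, so this fibre is $(F_0,\varphi_0)$.

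The construction is local on $\fB$ and \'etale local on $F$. In a chart, consider the square
\[
\xymatrix{\sM_{F/U}\ar[r]\ar[d]&\sD_{F/U}\ar[d]\\ \sM_{F/\fB}\ar[r]&\sD_{F/\fB}.}
\]
Over $t\ne0$ both vertical maps are $U\to\fB$, and over $t=0$ they are compatible torsors under $T_{U/\fB}$. So the map from $\sM_{F/U}$ to the fibre product is \'etale and is an equivalence on $\C$-points, and the square is cartesian. The top map is $v=\beta/t$, and $W=\langle\alpha,v\rangle$. Therefore $\wt F=Z(\beta/t)\subset\sM_{F/U}$, and $\wt\varphi$ is given by $\alpha$.

It follows that $\cO_{\wt F}$ is bounded, that $\wt F_\cl=F_\cl\times\A^1$, and that $H_\pm(\cO_{\wt F},\wt\varphi)$ is locally the cohomology of $\{\alpha,\beta/t\}$. This is supported on $D\times\A^1$, and Lemma~\ref{lem:homotopy} completes the proof.
\end{proof}

\subsection{The Koszul Complex of the $p$-fields}\label{sec:pfields}

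Let $M$ be a stack with $\cO_M$ bounded. Let $E$ be a perfect complex on $M$ of amplitude $[0,1]$ and rank $r$, and let $s:\cO_M\to E$ be a section. As in \cite{OT,KP}, consider
\[
i:X=Z(s)\longrightarrow M,\qquad q:F=|E^\vee[-1]|=\Spec\Sym(E[1])\longrightarrow M .
\]
Viewed as an element of degree $-1$ of $E[1]\subset q_*\cO_F$, the section $s$ is a shifted function $\varphi_s$ on $F$. Let $\Gm$ act on $F$ so that $E[1]$ has weight one. Then $\varphi_s$ is homogeneous, so $\Gm$ acts on $Z(\varphi_s)$.

\begin{defn}\label{def:K}
For $\cG\in\Coh^+(M)$, let $\K(\cG)$ be the summand of weight zero of the complex $q_*\RHom_F(\cO_{Z(\varphi_s)},q^*\cG)$. We put $\K=\K(\cO_M)$.
\end{defn}

In \eqref{eq:local} the variable $u$ has weight $-1$. So locally
\[
\K(\cG)=\Big(\bigoplus_{n\ge0}\cG\ot\Sym^n(E[1])\,u^n,\ d+u\varphi_s\Big),
\]
and $\K(\cG)[u^{\pm1}]=(q_*q^*\cG)[u^{\pm1}]$. Hence the natural maps
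\begin{equation}\label{eq:fold}
H^\even(\K(\cG))\to q_*H_+(q^*\cG,\varphi_s),\qquad H^\odd(\K(\cG))\to q_*H_-(q^*\cG,\varphi_s)
\end{equation}
are isomorphisms.

\begin{thm}\label{thm:duality}
Let $\cG\in\Coh^+(M)$.
\begin{enumerate}
\item There is a natural isomorphism $i_*i^!\cG\cong\K(\cG)$.
\item For every shifted function $\psi$ on $M$ there are natural isomorphisms
\[
i_*H_\pm(i^!\cG,\psi|_X)\cong q_*H_\pm(q^*\cG,\varphi_s+\psi).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The universal null-homotopy of $s$ on $X$ gives a null-homotopy of $\varphi_s$ on $X\times_MF$. This is a morphism $X\times_MF\to Z(\varphi_s)$ over $F$, hence a map $\cO_{Z(\varphi_s)}\to q^*\cO_X$. We obtain
\[
\Phi:\RHom_M(\cO_X,\cG)\to q_*\RHom_F(q^*\cO_X,q^*\cG)\to q_*\RHom_F(\cO_{Z(\varphi_s)},q^*\cG).
\]
We claim that its component of weight zero is an isomorphism.

This is a local question. Let $M=\Spec A$, and let $E[1]$ be semi-free on finitely many generators $p_a$ of degree $-1$ or $0$, so that $\cO_F=A[p_a]$. The Koszul model of $\cO_X$ is the semi-free algebra $A[z_a]$ on the dual generators $z_a$ of $E^\vee[1]$, which have degree $-1$ or $-2$. The universal null-homotopy is $\kappa=\sum_az_ap_a$, and the differential of $A[z_a]$ is determined by $d\kappa=-\varphi_s$. Thus $\cO_{Z(\varphi_s)}\to q^*\cO_X$ sends $y$ to $\kappa$. Under \eqref{eq:local},
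\begin{equation}\label{eq:Phi}
\Phi(\lambda)=\lambda(e^{u\kappa})\in\cG[p_a][u]\qquad\text{for }\lambda\in\Hom_A(A[z_a],\cG).
\end{equation}
We have $e^{u\kappa}=\sum_Ic_Iz^Ip^Iu^{|I|}$, where $z^I$ runs over the monomial basis of $A[z_a]$ and each $c_I$ is a non-zero rational number. The $z_a$ have negative degree and $\cG$ is bounded below, so a homogeneous $\lambda$ kills all but finitely many $z^I$. Therefore $\Phi$ is an isomorphism of complexes onto $\bigoplus_I\cG\,p^Iu^{|I|}=\K(\cG)$. This proves (i).

For (ii) let $X'=Z(\psi|_X)$. Adding the null-homotopies of $\varphi_s$ and $\psi$ gives a morphism $X'\times_MF\to Z(\varphi_s+\psi)$. As before it induces
\[
\Phi':i_*\RHom_X(\cO_{X'},i^!\cG)=\RHom_M(\cO_{X'},\cG)\to q_*\RHom_F(\cO_{Z(\varphi_s+\psi)},q^*\cG).
\]
Locally $\cO_{X'}=A[z_a,y']$ with $dy'=-\psi$, and $\Phi'(\lambda)=\lambda(e^{u(\kappa+y')})$. This map turns precomposition with $\partial/\partial y'$ into multiplication by $u$. It is an isomorphism onto the subcomplex $\bigoplus_{n\ge|I|}\cG\,p^Iu^n$, so it becomes an isomorphism once $u$ is inverted.
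\end{proof}

For the rest of this subsection let $M$ be a quasi-smooth $\fB$-stack. Then $F$ is one too, while $T_{X/\fB}$ has amplitude $[0,2]$. Put
\[
\cT=H^2(T_{X/\fB})=H^2(T_X).
\]
This coherent sheaf on $X_\cl$ vanishes if and only if $X$ is quasi-smooth.

\begin{lem}[{cf.\ \cite[Theorem B]{KP}}]\label{lem:deg}
We have $D(\varphi_s)=\Spec_{X_\cl}\Sym\cT$. If $\cT=0$, then $q$ maps $D(\varphi_s+\psi)$ isomorphically onto $D(\psi|_X)$ for every shifted function $\psi$ on $M$.
\end{lem}

\begin{proof}
Take a chart $(U,B,\beta)$ of $M$ in which $\psi$ is given by $\alpha$. We may assume that $E$ is the pullback of a complex of bundles $\delta:E^0\to E^1$ on $U$. The section $s$ has components $s_0\in E^0$ and $s_1:B\to E^1$. We suppress signs, which play no role. Then $X_\cl=\{\beta=s_0=0\}$ and
\begin{equation}\label{eq:TX}
T_{X/\fB}|_{X_\cl}=\big[T_{U/\fB}\to B\oplus E^0\xrightarrow{\ \gamma=(s_1,\delta)\ }E^1\big],\qquad\cT=\coker\gamma .
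\end{equation}
The stack $F$ has a chart on $|(E^1)^\vee|$, with fibre coordinate $p$. The bundle is $B\oplus(E^0)^\vee$, the section is $(\beta,p\circ\delta)$, and $\varphi_s+\psi$ is given by $(\alpha+p\circ s_1,s_0)$. Hence
\[
D(\varphi_s+\psi)=\{(x,p):x\in X_\cl,\ p\circ\gamma+(\alpha,0)=0\}.
\]
For $\alpha=0$ this is $\Spec\Sym\cT$. If $\gamma$ is surjective, the equation has at most one solution $p$. It has one exactly where $(\alpha,0)$ vanishes on the bundle $\ker\gamma$, and this condition defines $D(\psi|_X)$.
\end{proof}

A local section of $H^2(T_{X/M})=H^1(E)|_{X_\cl}$ is an $\cO_M$-linear derivation $\cO_X\to\cO_X[2]$, up to homotopy. It acts on the cohomology of $i_*\omega_{X/M}=\RHom_M(\cO_X,\cO_M)$ by precomposition.

\begin{prop}\label{prop:module}
This action factors through the quotient $\cT$ and makes $H^*(\omega_{X/M})$ a finitely generated $\Sym\cT$-module. As sheaves on $D(\varphi_s)$,
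\[
H_+(\cO_F,\varphi_s)\cong H^\even(\omega_{X/M}),\qquad H_-(\cO_F,\varphi_s)\cong H^\odd(\omega_{X/M}).
\]
\end{prop}

\begin{proof}
Theorem~\ref{thm:duality}(i) and \eqref{eq:fold} give these isomorphisms over $\cO_{M_\cl}$. The generators $p_a$ of degree $0$ span $H^1(E)$, and the derivation attached to $p_a$ is $\partial/\partial z_a$. By \eqref{eq:Phi},
\[
\Phi(\lambda\circ\partial/\partial z_a)=u\,p_a\,\Phi(\lambda).
\]
So the action by derivations corresponds to the module structure of $H_\pm(\cO_F,\varphi_s)$ over $\cO_{F_\cl}=\Sym H^1(E)$. These sheaves are coherent $\cO_{D(\varphi_s)}$-modules, and we conclude by Lemma~\ref{lem:deg}.
\end{proof}

When $M$ is Deligne--Mumford, the dependence on $M$ can be removed. By the self-duality of Koszul complexes, the dualizing complex of $M$ is $\cK_M[m]$, where $\cK_M$ is a line bundle and $m$ is the virtual dimension. The dualizing complex of $X$ is $\omega_X=\omega_{X/M}\ot\cK_M[m]$.

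\begin{lem}\label{lem:intrinsic}
The resulting $\Sym\cT$-module structure on $H^*(\omega_X)$ depends only on $X$.
\end{lem}

\begin{proof}
We may assume that $M$ is affine. For a closed immersion of $X$ into an affine space $V$ we have $\omega_X=\RHom_V(\cO_X,\omega_V)$ and $H^2(T_{X/V})=\cT$. So $\cT$ acts on $H^*(\omega_X)$ by precomposition.

Suppose that $X\to V$ factors through a closed immersion $M'\to V$. Then $\RHom_V(-,\omega_V)=\RHom_{M'}(-,\omega_{M'})$ as functors on $\cO_{M'}$-modules. So the action of an $\cO_{M'}$-linear derivation can be computed on $M'$. Taking $M'=M$ shows that our action comes from an embedding in an affine space.

Given two such embeddings $X\to V_1$ and $X\to V_2$, extend the second to a map $V_1\to V_2$. Then $X\to V_1\times V_2$ factors through its graph, so $V_1$ and $V_1\times V_2$ give the same action. By symmetry so does $V_2$.
\end{proof}

\subsection{The Determinant Formula}

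On the classical truncation, case (a) of the next lemma follows from the known description of the dualizing complex of a quasi-smooth stack (see \cite{HL}). We give a proof which works on $X$ itself.

\begin{lem}\label{lem:det}
We have $\omega_{X/M}\cong\det E|_X[-r]$ in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M$ and $X$ are quasi-smooth.
\item $E$ is the pullback of a complex $E'$ of amplitude $[0,1]$ on a classical stack $S$, $M=|E'|$, and $s$ is the tautological section, so that $X=S$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $r$ constant. Replacing $(M,E,s)$ by $(M\times\A^1,E\oplus\cO,(s,t))$ preserves $X$ and the hypotheses, and shifts both sides by $[-1]$. So we may assume $r\ge1$.

Let $\cP$ be the higher Artin stack of perfect complexes of amplitude $[0,1]$ and rank $r$ (\cite{TV}), with universal complex $\cE$. Its tangent complex $\RHom(\cE,\cE)[1]$ has amplitude $\le0$, so $\cP$ is smooth. The maps $P_b=\Hom(\C^{b+r},\C^b)\to\cP$ are surjective on tangent spaces and form a smooth cover.

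Let $o:\cP\to|\cE|$ be the zero section. Over $P_b$, the stack $|\cE|$ is the zero locus of $b$ functions on $V=P_b\times\A^{b+r}$. Hence $\cO_{|\cE|}\cong\omega_{|\cE|/V}[b]$ there, and $o^!\cO_{|\cE|}\cong\omega_{P_b/V}[b]\cong\cO_{P_b}[-r]$. Thus $o^!\cO_{|\cE|}=L[-r]$ for a line bundle $L$ on $\cP$. On the open substack where $\cE$ is a vector bundle, the Koszul resolution gives $L\cong\det\cE$. The complement is empty or has codimension $r+1\ge2$ in each $P_b$. So this isomorphism extends uniquely over every smooth chart, and hence over $\cP$.

The pair $(E,s)$ defines a morphism $g:M\to|\cE|$, and $i$ is the base change of $o$ along $g$. It remains to see that $g$ is locally of finite Tor-dimension near $X$. In case (a), $T_g|_X=T_{X/\cP}$ has amplitude $\le1$, because $X$ is quasi-smooth and $\cP$ is smooth. So $g$ is quasi-smooth near $X$. In case (b), $g$ is a base change of $S\to\cP$, which is a morphism from a classical stack to a smooth one.
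\end{proof}

\begin{prop}\label{prop:iff}
Let $M$ be a quasi-smooth $\fB$-stack. The following are equivalent:
\textup{(a)} $X$ is quasi-smooth; \textup{(b)} $\omega_{X/M}\cong\det E|_X[-r]$; \textup{(c)} $\omega_{X/M}$ has bounded cohomology.
\end{prop}

\begin{proof}
Lemma~\ref{lem:det} shows that (a) implies (b). Since $\omega_{X/M}$ is bounded below and $\cO_X$ is bounded above, (b) implies (c).

Assume (c), and use the chart of Lemma~\ref{lem:deg} with $B$ trivial. Then $\cO_M$ is a shift of $\omega_{M/U}$. So $\omega_{X/M}$ is a shift of $\Hom_U(A[z_a],\cO_U)$, where $A=\Lambda^\bullet B^\vee$. This is a complex of vector bundles on the regular scheme $U$ with bounded cohomology, so its fibre at a closed point $x\in X$ has bounded cohomology. By \eqref{eq:TX}, the dual of that fibre is
\[
\Sym\big[(E^1_x)^\vee\xrightarrow{\ \gamma^\vee\ }B_x^\vee\oplus(E^0_x)^\vee\big],
\]
where the two terms sit in degrees $-2$ and $-1$. Its cohomology contains the polynomial algebra $\Sym((\cT|_x)^\vee[2])$. Hence $\cT|_x=0$, which gives (a).
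\end{proof}

The next statement is the analogue of \cite[Corollary C]{KP} for sheaves.

\begin{cor}\label{cor:smooth}
Let $M$ and $X$ be quasi-smooth $\fB$-stacks and let $\psi$ be a shifted function on $M$. On $D=D(\varphi_s+\psi)\cong D(\psi|_X)$ we have
\[
H_\pm(\cO_F,\varphi_s+\psi)\cong\det E\ot H_\pm(\cO_X[-r],\psi|_X).
\]
Consequently $[\cO^\vir_{F,d(\varphi_s+\psi)}]=(-1)^r\det E\ot[\cO^\vir_{X,d\psi}]$ in $G_0(D)$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:duality}(ii) and Lemma~\ref{lem:det} give the isomorphism after pushforward to $M_\cl$. By Lemma~\ref{lem:deg} both sides are sheaves on the closed substack $D\subset M_\cl$. The equality of classes follows from Proposition~\ref{prop:KL}.
\end{proof}

\section{The Comparison Theorem}\label{sec:comp}

\subsection{Setup}\label{sec:setup}

Let $\pi:\fC\to\fB$ be a family of prestable orbi-curves, with dualizing sheaf $\omega_\pi$.

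\medskip\noindent\textbf{Spaces of sections.}
For $\cU\to\fC$ let $\Sec(\cU)\to\fB$ be the derived stack of sections. Its points over $S\to\fB$ are the $\fC$-morphisms $\fC\times_\fB S\to\cU$. We write $\ev$ for the universal section. We use the following standard facts (see \cite[\S5.1]{HLP}, \cite{STV,Web}). The functor $\Sec$ preserves fibre products, closed immersions, and affine morphisms of finite presentation. For a vector bundle $\cV$ on $\cU$ we have $\Sec(|\cV|)=|R\pi_*\ev^*\cV|$. The relative tangent complex of $\Sec(\cU)$ is $R\pi_*\ev^*T_{\cU/\fC}$, and it induces the canonical obstruction theory on the truncation.

By a \emph{moduli space of sections} of $\cU$ we mean an open substack of $\Sec(\cU)$ which is a $\fB$-stack. It is quasi-smooth if $\cU\to\fC$ is smooth.

\medskip\noindent\textbf{Potentials.}
A potential $w\in H^0(\cU,\omega_\pi)$ defines the shifted function
\[
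\varphi_w:\Sec(\cU)\xrightarrow{\ \Sec(w)\ }|R\pi_*\omega_\pi|\xrightarrow{\ \mathrm{tr}\ }\A^1[-1].
\]
Its differential is $\mathrm{tr}\circ R\pi_*(\ev^*dw)$. This is the cosection used in \cite{CL,KO,OS}, and we denote it by $dw$.

\medskip\noindent\textbf{Zero loci and $p$-fields.}
Let $\cY\to\fC$ be a smooth morphism of Artin stacks and let $Q_\cY$ be a moduli space of sections of $\cY$. Let $s$ be any section of a vector bundle $\cV$ on $\cY$, with derived zero locus $\cZ$. On $\cU=|\cV^\vee\ot\omega_\pi|$ we have the potential $w=\langle p,s\rangle$. We denote by
\[
i:Q_\cZ\to Q_\cY,\qquad q:LGQ\to Q_\cY
\]
the preimages of $Q_\cY$ in $\Sec(\cZ)$ and $\Sec(\cU)$. Put $E=R\pi_*\ev^*\cV$ and $r=\rk E$, a locally constant function. Serre duality gives $LGQ=|E^\vee[-1]|$, and $\K$ is the complex of Definition~\ref{def:K} for the section $\ev^*s$ of $E$.

\medskip\noindent\textbf{Examples.}
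In the notation of \cite[\S4.1]{OS}, take $\fB=\mathfrak M_{g,k}(BG,d)$, $\cY=|\cV_1|$ and $\cV=\cV_2^\vee$, with $s$ induced by $f:V_1\to V_2^\vee$. The truncations of $Q_\cY$, $Q_\cZ$ and $LGQ$ are then $Q^\varepsilon_{V_1}$, $Q^\varepsilon_X$ and $LGQ'$, and $\det E=\det R\pi_*(\cV_2\ot\omega_\pi)$. Stable maps to a smooth projective variety $Y$ correspond to $\fB=\mathfrak M_{g,k}$ and $\cY=Y\times\fC$. If a linear algebraic group acts on the data, passing to quotient stacks gives the equivariant statements.

\subsection{Proof of the Main Theorem}

\begin{thm}\label{thm:main}
Let $s$ be an arbitrary section and put $\cT=H^2(T_{Q_\cZ})$.
\begin{enumerate}
\item There is a canonical isomorphism $\K\cong i_*\omega_{Q_\cZ/Q_\cY}$.
\item The degeneracy locus of the cosection $dw$ is the cone $D=\Spec\Sym\cT$. The cohomology of $\omega_{Q_\cZ/Q_\cY}$ is a finitely generated $\Sym\cT$-module, and
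\[
[\cO^\vir_{LGQ,dw}]=[H^\even(\omega_{Q_\cZ/Q_\cY})]-[H^\odd(\omega_{Q_\cZ/Q_\cY})]\quad\text{in }G_0(D).
\]
\item The following are equivalent: $Q_\cZ$ is quasi-smooth; $\K$ has bounded cohomology; $\omega_{Q_\cZ/Q_\cY}\cong\det E|_{Q_\cZ}[-r]$. In this case $H^{j+r}(\K)\cong\det E\ot H^j(\cO_{Q_\cZ})$ for every $j$, and \eqref{eq:OS} holds.
\end{enumerate}
\end{thm}

\begin{proof}
The complex $E$ is perfect of amplitude $[0,1]$. Since $\Sec$ preserves fibre products, $Q_\cZ$ is the zero locus of the section $\ev^*s$ of $E$. The Serre duality pairing is the product followed by the trace, so $\varphi_w=\varphi_{\ev^*s}$ on $LGQ$. We are therefore in the situation of Section~\ref{sec:pfields}, with $(M,X,F)=(Q_\cY,Q_\cZ,LGQ)$.

Part (i) is Theorem~\ref{thm:duality}(i). Part (ii) follows from Lemma~\ref{lem:deg} and Propositions~\ref{prop:module} and~\ref{prop:KL}. The equivalences in (iii) and the formula for $H^{j+r}(\K)$ follow from (i) and Proposition~\ref{prop:iff}. Finally \eqref{eq:OS} is the case $\psi=0$ of Corollary~\ref{cor:smooth}.
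\end{proof}

\begin{remk}\label{rem:T}
The top cohomology of $T_{\cZ/\fC}$ is $H^1(T_{\cZ/\fC})=\coker(ds)$. So the fibre of $\cT$ at a section $f$ over a curve $C$ is $H^1(C,\coker(f^*ds))$. It vanishes if $f$ meets the locus where $s$ is not transverse in finitely many points. This holds under the hypotheses of \cite{OS}, since a quasimap has finitely many base points. Thus Theorem~\ref{thm:main}(iii) contains \cite[Theorem 4.6]{OS}.

On the other hand, $\cT\ne0$ at any stable map which contracts a subcurve of positive genus to a point where $s$ is not transverse. Then $\K$ has infinitely many non-zero cohomology sheaves, and part (ii) takes the place of \eqref{eq:OS}.
\end{remk}

\begin{cor}
Let $Q_\cY$ be Deligne--Mumford, with dualizing complex $\cK[m]$. Then
\[
(-1)^m\cK\ot[\cO^\vir_{LGQ,dw}]=[H^\even(\omega_{Q_\cZ})]-[H^\odd(\omega_{Q_\cZ})]\quad\text{in }G_0(D),
\]
and the right side depends only on the derived stack $Q_\cZ$. In particular, for stable maps to the zero locus $Z$ of a regular section, this class is independent of the presentation of $Z$ as a zero locus.
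\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:main}(ii) with Lemma~\ref{lem:intrinsic}. For the last assertion, note that the derived zero locus of a regular section is the scheme $Z$ itself.
\end{proof}

\section{Morse--Bott Potentials}\label{sec:MB}

\subsection{The Pfaffian}

Let $\cN$ be a perfect complex of amplitude $[0,1]$ on a classical stack $S$, with projection $\rho:|\cN|\to S$. Let $\fq:\cO_S\to\Sym^2(\cN^\vee)[-1]$ be a quadratic form which is \emph{non-degenerate}, meaning that it induces an isomorphism $\cN\to\cN^\vee[-1]$. We regard $\fq$ as a shifted function on $|\cN|$.

The basic example is $\cN=[P\xrightarrow{a}P^\vee]$, with $P$ a vector bundle, $a$ skew-symmetric and $\fq$ the pairing between the two terms. We call this a \emph{skew presentation}.

\begin{lem}\label{lem:Pf}
The parity of $h=\dim H^0(\cN|_x)$ is locally constant in $x\in S$. There is a line bundle $\Pf(\cN)$ on $S$ such that, for every coherent sheaf $\cG$ on $S$, the sheaf $\rho_*H_\pm(\rho^*\cG,\fq)$ is $\Pf(\cN)\ot\cG$ for the sign $(-1)^h$ and is zero for the other sign. These sheaves $H_\pm$ are modules on the zero section. Moreover:
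\begin{enumerate}
\item skew presentations exist locally, and $\Pf(\cN)\cong\det P$ for any skew presentation;
\item if $\cN=E\oplus E^\vee[-1]$ with the hyperbolic form, then $\Pf(\cN)\cong\det E$ and $h\equiv\rk E\pmod 2$;
\item $\Pf(\cN)^{\ot2}\cong\det\cN$.
\end{enumerate}
\end{lem}

\begin{proof}
Near a point $x$ write $\cN=[P\xrightarrow{a}P']$ with $a|_x=0$. Then $\fq$ is given by a cocycle in $P^\vee\ot(P')^\vee$, that is, by a pairing with $\langle v,av\rangle=0$ for all $v$. By non-degeneracy the pairing is perfect at $x$, hence near $x$. This is a skew presentation.

For a skew presentation, let $v$ be the tautological section on $|P|$. The $2$-periodic complex of $(\rho^*\cG,\fq)$ is
\[
\big(\cG\ot\Sym P^\vee\ot\Lambda^\bullet P,\ v\wedge{}+\iota_{av}\big).
\]
Let $\iota_a$ be contraction with $a\in\Lambda^2P^\vee$, normalized so that $[\iota_a,v\wedge{}]=\iota_{av}$. It is nilpotent and commutes with $\iota_{av}$, so
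\[
e^{\iota_a}\circ(v\wedge{})\circ e^{-\iota_a}=v\wedge{}+\iota_{av}.
\]
The Koszul complex with differential $v\wedge{}$ has a single cohomology sheaf. It is $\det P\ot\cG$, placed on the zero section in degree $\rk P$. Also $h\equiv\rk P$, since a skew matrix has even rank.

Define $\Pf(\cN)$ to be $\rho_*H_\pm(\cO_{|\cN|},\fq)$ for the sign $(-1)^h$. Local sections of $\cG$ induce a natural map $\Pf(\cN)\ot\cG\to\rho_*H_\pm(\rho^*\cG,\fq)$, which is an isomorphism by the computation above. This proves the first assertions and (i).

In (ii), $(|\cN|,\fq)$ is the pair $(F,\varphi_s)$ attached to the tautological section on $M=|E|$. So (ii) follows from \eqref{eq:fold}, Theorem~\ref{thm:duality}(i) and Lemma~\ref{lem:det}(b).

For two forms $\fq$ and $\fq'$, the morphism $Z(\fq)\times_SZ(\fq')\to Z(\fq\oplus\fq')$ induces a map $\Pf(\cN)\ot\Pf(\cN')\to\Pf(\cN\oplus\cN')$. In skew presentations it is $\det P\ot\det P'\to\det(P\oplus P')$, so it is an isomorphism. Let $b$ be the symmetric bilinear form with $b(v,v)=\fq(v)$. The identity
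\[
\fq(v)+\fq(v')=b(v+\sqrt{-1}\,v',\,v-\sqrt{-1}\,v')
\]
identifies $\cN\oplus\cN$ with the hyperbolic complex $\cN\oplus\cN^\vee[-1]$. Now (iii) follows from (ii).
\end{proof}

By (i), $\Pf(\cN)$ is the usual Pfaffian line bundle of a skew-symmetric complex, normalized to be a square root of $\det\cN$.

\subsection{Comparison with the Critical Locus}

Let $\cU\to\fC$ be smooth, let $w\in H^0(\cU,\omega_\pi)$, and let $LGQ$ be any moduli space of sections of $\cU$. Let $\cZ\subset\cU$ be a regular closed immersion, with ideal $I$ and normal bundle $N$. We say that $w$ is \emph{Morse--Bott along $\cZ$} if $w\in I^2\ot\omega_\pi$ and its image $w_2\in\Sym^2N^\vee\ot\omega_\pi$ is a non-degenerate quadratic form.

Let $Q_\cZ$ be the preimage of $LGQ$ in $\Sec(\cZ)$. We do not require $\cZ\to\fC$ to be smooth, so that quasimaps are included. As in Remark~\ref{rem:T}, $Q_\cZ$ is quasi-smooth whenever each of its sections meets the non-smooth locus of $\cZ\to\fC$ in finitely many points. By Serre duality, $\fq=\varphi_{w_2}$ is a non-degenerate form on $\cN=R\pi_*\ev^*N$. We write $\Pf(\cN)$ for the Pfaffian of its restriction to $(Q_\cZ)_\cl$.

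\begin{thm}\label{thm:MB}
Let $w$ be Morse--Bott along $\cZ$, and assume that $Q_\cZ$ is quasi-smooth. Then $(Q_\cZ)_\cl$ is open and closed in the degeneracy locus of $dw$, and
\[
[\cO^\vir_{LGQ,dw}]\big|_{Q_\cZ}=(-1)^{h^0(\ev^*N)}\Pf(R\pi_*\ev^*N)\ot[\cO^\vir_{Q_\cZ}]\quad\text{in }G_0(Q_\cZ).
\]
\end{thm}

\begin{proof}
Write $F=LGQ$, $X=Q_\cZ$ and $D=D(\varphi_w)$.

\smallskip\noindent\emph{Step 1: the deformation.}
Let $\wt\cU=\Spec\cO_\cU[t,t^{-1}I]$ be the deformation of $\cU$ to $|N|$. It is affine and quasi-smooth over $\cU\times\A^1$, and it carries the potential $\wt w=t^{-2}w$. Let $\wt F$ be the stack of sections of $\wt\cU\to\fC\times\A^1$ which lie over $F\times\A^1$. It is affine and of finite presentation over $F\times\A^1$. The fibre of $(\wt F,\varphi_{\wt w})$ over $t\ne0$ is $(F,t^{-2}\varphi_w)$. The fibre over $t=0$ is $(|\cN|,\fq)$, where $\rho:|\cN|\to X$ is the total space over $X$. All fibres are quasi-smooth, so $\wt F$ is a quasi-smooth $(\fB\times\A^1)$-stack.

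\smallskip\noindent\emph{Step 2: the degeneracy locus.}
Let $\wt D=D(\varphi_{\wt w})$. Its formation commutes with passing to fibres, and it equals $D\times\Gm$ over $t\ne0$. The inclusion $\cZ\times\A^1\subset\wt\cU$ induces a closed immersion $X_\cl\times\A^1\subset\wt F_\cl$. Since $dw$ vanishes on $\cZ$ we have $X_\cl\subset D$. Taking schematic closures gives $X_\cl\times\A^1\subset\wt D$. Let $J$ be the ideal of this inclusion.

On the central fibre, restrict the cosection to $H^1(\rho^*\cN)$. In a local skew presentation of $\cN|_{X_\cl}$, this restriction is induced by $v:P^\vee\to\cO$, whose image is the ideal of the zero section. Hence the central fibre of $\wt D$ is $X_\cl$. As $X_\cl\times\A^1$ is flat over $\A^1$, it follows that $J/tJ=0$.

Thus the closed set $\Supp J$ misses $t=0$, and it equals $\Sigma\times\Gm$ for a closed subset $\Sigma\subset D$. If $\Sigma$ contained a point $x\in X$, then $\Supp J$ would contain the closure $\{x\}\times\A^1$ of $\{x\}\times\Gm$, which is impossible. So $\wt D$ is the disjoint union of $X_\cl\times\A^1$ and a closed substack with support $\Supp J$. In particular $X_\cl$ is open and closed in $D$.

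\smallskip\noindent\emph{Step 3: the computation.}
Apply Lemma~\ref{lem:homotopy} to $\wt F\setminus\Supp J$. Together with Proposition~\ref{prop:KL} it gives
\[
[\cO^\vir_{F,dw}]\big|_X=\h_{X_\cl}(\rho^*\cO_X,\fq).
\]
The Postnikov filtration of $\cO_X$ is finite, with graded pieces $H^j(\cO_X)[-j]$. Their pullbacks under $\rho$ are pushed forward from the total space of $\cN|_{X_\cl}$. By Lemmas~\ref{lem:basic} and~\ref{lem:Pf},
\[
\h_{X_\cl}(\rho^*\cO_X,\fq)=(-1)^{h^0(\ev^*N)}\sum_j(-1)^j[\Pf(\cN)\ot H^j(\cO_X)].
\]
The sum is $\Pf(\cN)\ot[\cO_X^\vir]$ by Proposition~\ref{prop:KL}.
\end{proof}

\begin{remk}
Let $w=\langle p,s\rangle$ with $s$ a regular section. Then $w$ is Morse--Bott along $\{s=p=0\}$ and $\cN$ is hyperbolic, so Lemma~\ref{lem:Pf}(ii) gives back \eqref{eq:OS}. In general, if $\cK^{1/2}$ is a square root of the virtual canonical bundle of $LGQ$, then $\cK^{1/2}\ot\Pf(\cN)$ is one for $Q_\cZ$, by Lemma~\ref{lem:Pf}(iii). With this choice the two twisted virtual structure sheaves differ exactly by $(-1)^{h^0(\ev^*N)}$.
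\end{remk}

We close by showing that the analogue of the isomorphism in Corollary~\ref{cor:smooth} fails for Morse--Bott potentials.

\begin{exm}\label{ex:counter}
Let $C$ be an elliptic curve with a trivialization of $\omega_C$, and let
\[
0\to\cO_C\to\cA\xrightarrow{\ \ell\ }\cO_C\to0
\]
be the non-split extension. Both $H^0(\cA)$ and $H^1(\cA)$ are one-dimensional, $H^0(\ell)=0$, and $H^1(\ell)$ is an isomorphism. Take $\fB=C$, $\fC=C\times\fB$ and
\[
\cU=|\mathrm{pr}_1^*\cA\oplus\mathrm{pr}_2^*\cA|,\qquad w(v_1,v_2)=\ell(v_1)\,\ell(v_2),\qquad LGQ=\Sec(\cU).
\]
Then $w$ is Morse--Bott along its critical locus $\cZ=\fC\times\A^2$, and $Q_\cZ=\fB\times\A^2\times\A^2[-1]$. So $H^\even(\cO_{Q_\cZ})$ and $H^\odd(\cO_{Q_\cZ})$ are both free of rank two.

On the other side, $LGQ$ is the total space of $(R\Gamma(\cA)\ot\cO_\fB)\oplus(R\Gamma(\cO_C)\ot\cA)$ over $\fB$. Its structure sheaf is the algebra $\Lambda^\bullet(\cO\xi\oplus\cA^\vee)$ on $\A^1\times|\cA|$ with zero differential, where $\xi$ spans $H^1(\cA)^\vee$. The function $\varphi_w$ is the tensor product of $\ell:\cA\to\cO_\fB$ with the pairing $R\Gamma(\cA)\ot R\Gamma(\cO_C)\to\C[-1]$ induced by $\ell$. This pairing is non-zero only on $H^1(\cA)\ot H^0(\cO_C)$. After rescaling $\xi$ we get $\varphi_w=\ell\cdot\xi$.

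The cohomology of multiplication by $\ell\cdot\xi$ is $\xi\wedge\Lambda^\bullet\cA^\vee$ on $\{\ell=0\}=\fB\times\A^2$. Hence $H_+(\cO_{LGQ},\varphi_w)$ is the pullback of $\cA^\vee$ from $\fB$. Its restriction to $\fB\times0$ is indecomposable. It is therefore not a twist of $H^\even(\cO_{Q_\cZ})$ or of $H^\odd(\cO_{Q_\cZ})$ by any line bundle.
\end{exm}

\end{document}
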